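\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\La}{\Lambda_{\mathrm{aff}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\vol}{vol}

\begin{document}

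\title[Intertwining algebras of finite central extensions]{Intertwining Algebras for Finite Central Extensions of Reductive $p$-adic Groups with Application to the Parameters for Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the endomorphism algebra of Bernstein's projective generator for every Bernstein component of every finite central extension of a reductive $p$-adic group. It is the semi-direct product of an affine Hecke algebra and a twisted group algebra. Heiermann and Wu obtained such a description for covers of classical groups whose Levi subgroups decompose. We need neither of these hypotheses, nor multiplicity one.

We then show that for all covers of general linear, symplectic, orthogonal and unitary groups, tame or wild, the parameters of the Hecke algebra are integral powers of the cardinality of the residue field.
\end{abstract}

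\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has characteristic $p$ and $q$ elements. Let $G$ be the group of $F$-points of a reductive group, not necessarily connected, and $\tG$ a topological central extension of $G$ by a finite abelian group. Let $P=MU$ be a parabolic subgroup of the identity component, $\sigma$ an irreducible supercuspidal representation of $\tM$, and $\sigma_1$ an irreducible component of its restriction to $\tM^1$. Put
\[
\Pi_P=i_{\widetilde P}^{\tG}\ind_{\tM^1}^{\tM}\sigma_1,\qquad H=\End_{\tG}(\Pi_P).
\]
For connected $G$, the representation $\Pi_P$ is a projective generator of the Bernstein component of $(\tM,\sigma)$ \cite[\S1 and Theorem 9.11]{HW}, so this component is the category of right $H$-modules. In general, $\Pi_P$ plays the same role for the representations whose restriction to the identity component lies in the conjugates of that component.

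Heiermann \cite{H11} computed $H$ for linear classical groups. Heiermann and Wu \cite[Theorem 9.10]{HW} extended this to covers of classical groups in which the blocks of each Levi subgroup commute. They found a semi-direct product of an affine Hecke algebra and the twisted group algebra of a finite $R$-group. In \cite[\S13]{HW} they point out two obstacles in the general case: $\sigma_1$ may occur with multiplicity, and the $R$-group may fix no point of the inertial orbit.

For linear groups, Solleveld \cite{So} described $H$ after localization. Hecke algebras of types were computed by Morris \cite{Mo} and by Adler, Fintzen, Mishra and Ohara \cite{AFMO}, and the recent preprints \cite{T1,T2} treat types for arbitrary connected linear groups. For tame covers of $\GL_r$, Zou \cite{Zou} computed the Hecke algebras of simple types.

Both obstacles disappear if one works, as in \cite{Mo,AFMO}, with an infinite Weyl group. Let
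\[
\cW=\{n\in N_{\tG}(\tM)\mid n\sigma_1\simeq\sigma_1\}/\tM^1 .
\]

\begin{thm}\label{A}
For all $\tG$, $M$ and $\sigma$ there is a decomposition $\cW=\Wa\rtimes\Omega$, where $\Wa$ is an affine Weyl group with a set of simple reflections $S$ stable under $\Omega$, and an isomorphism
\[
H\simeq\cH(\Wa,\mathbf q)\rtimes\CC[\Omega]_\eta .
\]
Here $\cH(\Wa,\mathbf q)$ is the Iwahori--Hecke algebra with $\Omega$-invariant parameters $q_s>1$ $(s\in S)$, and $\eta$ is the class of the projective action of $\Omega$ on the space of $\sigma_1$. The $q_s$ are rational numbers.
\end{thm}

The form with a finite $R$-group already fails for a double cover of $\GL_2$ (Section \ref{s:rem}).

The parameters are computed in \cite{HW} for the metaplectic double cover of the symplectic group, through the Howe correspondence. For linear groups, Lusztig's conjecture on the parameters predicts in particular that they are integral powers of $q$ (see \cite{So2}). We prove this for all covers of the groups considered in \cite{HW}.

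\begin{thm}\label{B}
Let $s\in S$ be a reflection in the direction of the root $\alpha$. Suppose that the simple factor of $M_\alpha$ containing $U_\alpha$ is isogenous to a Weil restriction of $\SL_n$, or of the symplectic, special orthogonal or special unitary group of a space over a field. Then $q_s\in q^{\ZZ}$.

In particular, all parameters are integral powers of $q$ for every finite central extension of a general linear, symplectic, orthogonal, spin or unitary group.
\end{thm}

There is no condition on $F$, on the degree of the cover or on its Levi subgroups. We do not prove the integrality for the remaining simple factors; see Section \ref{s:rem}.

The proof of Theorem \ref{A} (Sections \ref{s:one}--\ref{s:reg}) follows the scheme of \cite{H11,So,HW}. The main point is that the residues of the intertwining operators give canonical lifts of the reflections of $\cW$.

The proof of Theorem \ref{B} is local and uses no types. We show that the Poincar\'e polynomial of each finite parabolic subgroup of $\Wa$ divides the pro-order of $\tG$ (Section \ref{s:tr}). We then let the rank of the group tend to infinity, which forces $q_s\in p^{\ZZ}$ (Sections \ref{s:gl} and \ref{s:cl}). A congruence modulo $(q-1)/2$ improves this to $q_s\in q^\ZZ$ (Section \ref{s:cong}).

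\section{Preliminaries}\label{s:pre}

A tilde denotes a preimage in $\tG$. Unipotent radicals are lifted canonically to $\tG$. We use the usual notation $M^1$, $A_M$, $a_M$ and $W(M)=N_G(M)/M$. The map $H_M:M\to a_M$ satisfies $q^{-\langle H_M(m),\chi\rangle}=|\chi(m)|$. Fix a subgroup $A_M^\dagger$ of finite index in $A_M$ whose preimage is central in $\tM$.

Let $\Sigma(P)$ be the set of reduced roots of $A_M$ in $U$. For a reduced root $\alpha$, let $U_\alpha$ be the unipotent group attached to its positive multiples and $M_\alpha$ the Levi subgroup generated by $M$ and $U_{\pm\alpha}$.

Choose Haar measures on $\tM$ and on the $U_\alpha$ that give open pro-$p$ subgroups a volume in $p^\ZZ$, and such that $N_G(M)$ permutes the product measures on the $U_\alpha\times U_{-\alpha}$. The measure on $\tG$ is the one given by these on the open cell.

We use Clifford theory in the following standard form. Let $L$ be a closed subgroup of $\tM$ containing the preimage of the derived group. An irreducible supercuspidal representation of $\tM$ restricts to a finite sum of conjugate irreducible representations of $L$. Every irreducible supercuspidal representation of $L$ occurs in this way. Two representations of $\tM$ with a common component on $L$ differ by a character of $\tM/L$.

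Let $E_1$ be the space of $\sigma_1$ and $\cO$ the inertial orbit of $\sigma$. The image $\Lambda$ of the stabilizer of $\sigma_1$ in $\tM/\tM^1$ is a lattice in $a_M$, and $\cW/\Lambda=W(M,\cO)$ is the stabilizer of $\cO$ in $W(M)$. Let $\hW$ be the group of pairs $(n,\varphi)\in N_{\tG}(\tM)\times\GL(E_1)$ with
\[
\varphi\,\sigma_1(m)\,\varphi^{-1}=\sigma_1(nmn^{-1})\qquad(m\in\tM^1),
\]
taken modulo the pairs $(m,\sigma_1(m))$. It is a central extension of $\cW$ by $\CC^\times$.

Realize $\Pi_P$ as $\ind_{\tM^1U}^{\tG}\sigma_1$. For $\hat w=(n,\varphi)$ define
\[
\lambda(\hat w):\Pi_P\to\Pi_{wP},\qquad (\lambda(\hat w)f)(g)=\delta_P(n)^{1/2}\varphi f(n^{-1}g),
\]
where $d(nun^{-1})=\delta_P(n)\,du$. These maps are multiplicative in $\hat w$.

Put $\Pi_M=\ind_{\tM^1}^{\tM}\sigma_1$. By Mackey's formula, $A=\End_{\tM}(\Pi_M)$ is the twisted group algebra of $\Lambda$ spanned by the elements of $\hW$ above $\Lambda$. We call these elements monomials. The algebra $A$ need not be commutative. Its centre is $Z=\CC[\cO]$. Let $\cK$ be the fraction field of $Z$.

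\section{Standard intertwining operators in rank one}\label{s:one}

The standard intertwining operators \cite[\S2.4]{Li} are $A$-linear maps $J_{P'|P}:\cK\otimes_Z\Pi_P\to\cK\otimes_Z\Pi_{P'}$. They satisfy
\begin{equation}\label{prod}
\lambda(\hat w)J_{P'|P}=J_{wP'|wP}\lambda(\hat w),\qquad
J_{P''|P'}J_{P'|P}=\Big(\prod_\alpha j_\alpha\Big)J_{P''|P}.
\end{equation}
The product is over the $\alpha\in\Sigma(P')$ outside $\Sigma(P)\cup\Sigma(P'')$, and $j_\alpha=j_{-\alpha}\in\cK$ is the inverse of the $\mu$-function of $\tM_\alpha$.

The next result is due to Harish-Chandra and Silberger for linear groups. For covers see \cite{H25,FS} and \cite[Theorem 3.3, Proposition 3.8]{HW}.

\begin{thm}\label{HC}
Let $P$ and $P'$ be adjacent and separated by $\alpha$. The poles of $J_{P'|P}$ on $\cO$ are simple and are the poles of $j_\alpha$. Either $j_\alpha$ is a positive constant, or
\[
j_\alpha=\kappa\,c(X)c(X^{-1}),\qquad c(X)=\frac{(X-a)(X+a')}{X^2-1},
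\]
with $\kappa>0$, $a>1$ and $a\ge a'\ge1$. Here $X\in Z$ is a monomial above a positive multiple of $\alpha^\vee$, of absolute value $1$ on the unitary points of $\cO$.
\end{thm}

Let $\Sigma_\cO$ be the set of $\alpha$ with $j_\alpha$ non-constant. Let $\cW_\alpha\subset\cW$ be the subgroup represented in $\tM_\alpha^1$, with preimage $\hW_\alpha$. As $(M\cap M_\alpha^1)/M^1\simeq\ZZ$, the group $\Lambda\cap\cW_\alpha$ is cyclic. Let $Y$ be a monomial above its generator in the direction of $\alpha^\vee$.

The representations
\[
\Pi_\pm=\ind_{\tM^1U_{\pm\alpha}}^{\tM_\alpha^1}\sigma_1
\]
are $\CC[Y^{\pm1}]$-modules. For $P$ and $P'$ as in Theorem \ref{HC}, the operators between $\Pi_P$ and $\Pi_{P'}$ are induced from the operators $J_{\mp|\pm}$ between $\Pi_+$ and $\Pi_-$.

\begin{prop}\label{one}
Let $\alpha\in\Sigma_\cO$. Then $\cW_\alpha$ is an infinite dihedral group. One can scale $Y$ so that it is inverted by the lifts of the reflections and so that
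\[
j_\alpha=\kappa_\alpha c_\alpha c_{-\alpha},\qquad
c_{\pm\alpha}=\frac{(Y^{\pm1}-a_\alpha)(Y^{\pm1}+a'_\alpha)}{Y^{\pm2}-1},
\]
with $\kappa_\alpha>0$, $a_\alpha>1$ and $a_\alpha\ge a_\alpha'\ge1$. If $y$ is a pole of $c_\alpha$ and $\hat t$ lifts a reflection, then $(Y-y)J_{+|-}\lambda(\hat t)$ induces a non-zero scalar on $\Pi_+/(Y-y)\Pi_+$.
\end{prop}

\begin{proof}
The monomial $X$ is a multiple of some $Y^e$ with $e\geq1$. So each pole $y$ of $j_\alpha$ in the variable $Y$ is double, and it is a simple pole of both $J_{+|-}$ and $J_{-|+}$. The residue $r$ of $J_{+|-}$ at $y$ is a non-zero intertwining map between the fibres of $\Pi_-$ and $\Pi_+$ at $y$. These fibres are parabolically induced from an irreducible supercuspidal representation $\sigma_y$ of $\tM\cap\tM^1_\alpha$.

If $f$ is supported in the open cell, then $(J_{+|-}f)(1)$ is an integral over a compact set, so $(rf)(1)=0$. By the geometric lemma, $f\mapsto(rf)(1)$ therefore factors through the closed cell. Hence some $n\in\tM_\alpha^1$ normalizes $M$, exchanges $U_\alpha$ and $U_{-\alpha}$, and fixes the class of $\sigma_y$. After multiplying $n$ by an element of $\tM\cap\tM_\alpha^1$, we may assume that it fixes the class of $\sigma_1$. As $n$ inverts $(M\cap M_\alpha^1)/M^1$, the group $\cW_\alpha$ is infinite dihedral.

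Scale $Y$ so that $\hat tY\hat t^{-1}=Y^{-1}$; this determines $Y$ up to sign. Then $y=y^{-1}$, and Schur's lemma shows that $r$ is a multiple of $\lambda(\hat t)^{-1}$. This is the last assertion.

All poles thus lie at $Y=\pm1$. Either $e=1$, and we choose the sign so that $X=Y$, or $X=Y^2$ and $a'=1$. In the second case take $a_\alpha=a'_\alpha=\sqrt a$.
\end{proof}

The sign of $Y$ is ambiguous only if $a_\alpha=a_\alpha'$, and then $c_\alpha$ is even. So $c_\alpha$ is canonical, and $\hat wc_\alpha\hat w^{-1}=c_{w\alpha}$ for $\hat w\in\hW$. In particular $c_\alpha$ commutes with $A$ and lies in $\cK$. For $\alpha\notin\Sigma_\cO$ put $c_\alpha=a_\alpha=a'_\alpha=1$ and $\kappa_\alpha=j_\alpha$.

\section{The algebra of intertwining operators over the rational function field}\label{s:rat}

Put
\[
R_{P'|P}=\prod_{\alpha\in\Sigma(P')\setminus\Sigma(P)}(\kappa_\alpha^{1/2}c_\alpha)^{-1}\cdot J_{P'|P},\qquad I(\hat w)=R_{P|wP}\lambda(\hat w).
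\]
By \eqref{prod}, $R_{P''|P'}R_{P'|P}=R_{P''|P}$. Hence $I$ is a homomorphism from $\hW$ to the automorphisms of $\cK\otimes_Z\Pi_P$, and it extends the action of the monomials.

Let $\Sigma_\cO^+=\Sigma_\cO\cap\Sigma(P)$. If $P'$ defines the same set, then Theorem \ref{HC} shows that $R_{P'|P}$ is an isomorphism $\Pi_P\to\Pi_{P'}$. It intertwines the two homomorphisms $I$.

Let $\alpha\in\Sigma_\cO$ and let $y$ be a pole of $c_\alpha$. By Proposition \ref{one}, the operators $I(\hat w)$ on $\Pi_+$, for $\hat w\in\hW_\alpha$, are regular at $y$ and act on the fibre by scalars. This defines a character $\xi_y$ of $\hW_\alpha$, which is the identity on $\CC^\times$ and satisfies $\xi_y(Y)=y$. Using $\Pi_-$ gives the same character, because $R_{-|+}$ is invertible at $y$.

For a reflection $t\in\cW_\alpha$, let $\hat t$ from now on be the lift with $\xi_1(\hat t)=1$. It has order $2$. Put
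\[
q_t=\begin{cases}a_\alpha/a'_\alpha&\text{if $-1$ is a pole of $c_\alpha$ and $\xi_{-1}(\hat t)=-1$,}\\ a_\alpha a'_\alpha&\text{otherwise.}\end{cases}
\]
If $-1$ is a pole, the two cases alternate along the reflections of $\cW_\alpha$, since $\xi_{-1}(Y)=-1$. We call $t$ \emph{principal} in the second case.

Let $\mathcal T$ be the set of these reflections with $q_t>1$, for all $\alpha\in\Sigma_\cO$. For $t\in\mathcal T$, neither $q_t$ nor $\hat t$ depends on the sign of $Y$. By transport of structure, $\mathcal T$ and $q_t$ are $\cW$-invariant, and
\begin{equation}\label{equi}
\hat w\,\hat t\,\hat w^{-1}=\widehat{wtw^{-1}}\qquad(t\in\mathcal T,\ \hat w\in\hW).
\end{equation}

As $H^2(W(M,\cO),a_M)=0$, the group $\cW$ acts on an affine space $\mathbb A$ under $a_M$, with $\Lambda$ acting by translations. The walls of the $t\in\mathcal T$ form a locally finite periodic arrangement. So $\mathcal T$ generates a normal subgroup $\Wa$ which is an affine Weyl group, and $\mathcal T$ is its set of reflections \cite[V.3, VI.2]{Bou}. Let $\La$ be its translation subgroup.

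For each simple root $\alpha$ of $\Sigma_\cO^+$ choose a principal reflection $s_\alpha\in\cW_\alpha$, and let $x_0$ be a common fixed point. The $s_\alpha$ generate a finite Weyl group $W_0$, all of whose reflections are principal, and $\Wa=\La\rtimes W_0$. Take the alcove at $x_0$ in the positive chamber. Let $S$ be the set of reflections in its walls and $\Omega$ its stabilizer in $\cW$. Then $\cW=\Wa\rtimes\Omega$.

\begin{prop}\label{split}
The map $t\mapsto\hat t$ extends to a homomorphism $\Wa\to\hW$, and $\hW=\Wa\rtimes\widehat\Omega$.
\end{prop}

\begin{proof}
A braid relation between $s,s'\in S$ has the form $wsw^{-1}=s''$, where $s''\in\{s,s'\}$ and $w$ is a word in $s$ and $s'$. By \eqref{equi} it holds for the lifts. The image of $\Wa$ is normal, again by \eqref{equi}.
\end{proof}

We regard $\Wa$ as a subgroup of $\hW$. By \eqref{equi}, $\CC[\La]\subset Z$. Let $t$ be principal, let $t'\in\mathcal T$ be a next parallel reflection, and let $\theta_\alpha$ be the positive generator of $\La$ in their direction $\alpha$. Then $\theta_\alpha=Y^2$ if $a_\alpha=a'_\alpha$, and $\theta_\alpha=Y$ otherwise. In all cases
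\begin{equation}\label{cfun}
c_\alpha=\frac{\big(\theta_\alpha-\sqrt{q_tq_{t'}}\big)\big(\theta_\alpha+\sqrt{q_t/q_{t'}}\big)}{\theta_\alpha^2-1}.
\end{equation}

\begin{lemma}\label{res}
Let $G'$ be the simply connected cover of the simple factor of $M_\alpha$ containing $U_\alpha$. Let $\tG'$ be a finite central extension of $G'$ with a homomorphism to $\tG$ over $G'\to G$. Then the set of $q_t>1$, $t\in\cW_\alpha$, is the same for $\sigma$ as for an irreducible component of its pull-back to the Levi subgroup of $\tG'$.
\end{lemma}

\begin{proof}
The intertwining integrals are the same, so the function $x\mapsto j_\alpha(\sigma\otimes\chi_{x\alpha})$ is the same. Suppose that its consecutive poles differ by $2\pi i/h$, and that the zeros beside two consecutive poles lie at real distances $x_1$ and $x_2$ from them. Then the set in question consists of those numbers among $e^{h(x_1+x_2)/2}$ and $e^{h|x_1-x_2|/2}$ that exceed $1$.
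\end{proof}

\section{The algebra of intertwining operators over the ring of regular functions}\label{s:reg}

Put $J_w=J_{P|wP}\lambda(\hat w)$, for $\hat w$ in a set of representatives of $W(M,\cO)$. Let $d(w)=\dim U/(U\cap wUw^{-1})$.

\begin{lemma}\label{lead}
Each $h\in H$ is uniquely a sum $\sum_wb_wJ_w$ with $b_w\in\cK\otimes_ZA$. If $d(w)$ is maximal among the terms with $b_w\neq0$, then $b_w\in A$.
\end{lemma}

\begin{proof}
View elements of $\Pi_P$ as functions with values in $\Pi_M$. Then $(J_wf)(1)$ is an integral of $f$ over the cell $Pw^{-1}P$, which has dimension $d(w)$ in $P\backslash G$. Take $f$ supported near the point $Pw^{-1}$, away from all other cells of dimension at most $d(w)$. Then $(J_{w'}f)(1)=0$ for $w'\ne w$ with $d(w')\le d(w)$, while $(J_wf)(1)$ can be any element of $\Pi_M$.

This shows that the $J_w$ are independent. It also shows that if the sum preserves $\Pi_P$ and $d(w)$ is maximal, then $b_w\Pi_M\subset\Pi_M$, so that $b_w\in A$.

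By Frobenius reciprocity and the geometric lemma, $\Hom_{\tG}(\Pi_P,\cK\otimes_Z\Pi_P)$ has dimension at most $|W(M,\cO)|$ over $\cK\otimes_ZA$. So the $J_w$ span it.
\end{proof}

For a simple root $\alpha$ of $\Sigma_\cO^+$ and $s=s_\alpha$, put
\begin{equation}\label{DL}
T_s=q_s+c_\alpha\,(I(s)-1).
\end{equation}
Let $\Gamma\subset\cW$ be the stabilizer of $\Sigma_\cO^+$. It contains $\Lambda$, and $\cW=\Gamma W_0$.

\begin{lemma}\label{regular}
The operators $T_{s_\alpha}$, and the $I(\hat\gamma)$ for $\gamma\in\Gamma$, belong to $H$.
\end{lemma}

\begin{proof}
For $I(\hat\gamma)$ this holds because $P$ and $\gamma P$ define the same set $\Sigma_\cO^+$.

For $T_s$ we may replace $P$ by a parabolic subgroup with the same $\Sigma_\cO^+$ for which $\alpha$ is simple. Then $T_s$ is induced from
\[
q_s-c_\alpha+\kappa_\alpha^{-1/2}J_{+|-}\lambda(s).
\]
This has at most simple poles, at the poles $y$ of $c_\alpha$. Its residues vanish because $s$ is principal, so that $\xi_y(s)=1$ for each such $y$.
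\end{proof}

We recall the Bernstein--Lusztig presentation in the form we need. Let $\cW'=\Wa\rtimes\Omega'$ be the group of all isometries of the essential quotient of $\mathbb A$ that preserve the walls with their labels $q_t$. Let $\Gamma'\subset\cW'$ be the stabilizer of $\Sigma_\cO^+$.

Consider the points that lie on a principal wall of every direction. They are permuted by $\cW'$, and the translation from one of them to another lies in $\cW'$. So $\cW'$ is the semi-direct product of its translations and the stabilizer of $x_0$. By \cite[\S\S3, 5]{Lu} and \eqref{cfun}, there is an injective homomorphism
\[
\iota:\cH(\Wa,\mathbf q)\rtimes\Omega'\longrightarrow\CC(\La)\otimes_{\CC[\La]}\CC[\cW']
\]
with the following properties.
\begin{itemize}
\item It respects the gradings by $\Omega'=\cW'/\Wa$.
\item It sends $T_{s_\alpha}$ to $q_{s_\alpha}+c_\alpha(s_\alpha-1)$.
\item It sends $T_x$ to a positive multiple of $x$ if $x$ is a dominant translation.
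\item Its image has the basis $\gamma'\iota(T_w)$, for $\gamma'\in\Gamma'$ and $w\in W_0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}, apart from rationality]
Let $B$ be the part of degree $1$ of the target of $\iota$. By Proposition \ref{split}, $I$ extends to a homomorphism on $B$. For $\hat\omega\in\widehat\Omega$ with image $\omega'\in\Omega'$, conjugation by $I(\hat\omega)$ acts on $I(B)$ as $\omega'$ acts on $B$. Therefore
\[
\Phi(h\hat\omega)=I\big(\iota(hT_{\omega'})\,\omega'^{-1}\big)\,I(\hat\omega)\qquad(h\in\cH(\Wa,\mathbf q))
\]
defines an algebra homomorphism on $\cH(\Wa,\mathbf q)\rtimes\CC[\Omega]_\eta$.

Apply the last property of $\iota$ in the degree $\omega'$, for each $\omega\in\Omega$. It shows that $\Phi$ carries a basis to the family
\[
I(\hat\gamma)T_w\qquad(\gamma\in\Gamma,\ w\in W_0),
\]
where $T_w$ is the product of the operators \eqref{DL} along a reduced expression. By Lemma \ref{regular}, these operators lie in $H$. It remains to show that they form a basis of $H$.

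Expanding the product gives
\[
I(\hat\gamma)T_w=u\,J_{\gamma w}+\sum_{w'<w}b_{w'}J_{\gamma w'},
\]
where $u$ is a monomial, $b_{w'}\in\cK\otimes_ZA$, and $<$ is the Bruhat order of $W_0$. Indeed, the top coefficient is the product of the $c_\beta$ over $\beta\in\Sigma(P)\setminus\Sigma(\gamma wP)$, which cancels the normalizing factor.

We claim that $d(\gamma w')<d(\gamma w)$ if $w'<w$. One passes from $\gamma w$ to $\gamma w'$ by reflections, each in a wall that separates the current chamber from that of $P$. Folding a minimal gallery along that wall lowers $d$, which is a weighted number of separating walls.

So the family is triangular with invertible leading coefficients. By Lemma \ref{lead} and induction on $d$, it is a basis of $H$.
\end{proof}

We identify the two algebras by $\Phi$. Then $H$ has a basis $T_x$, $x\in\cW$, defined up to scalars. For dominant $x\in\Lambda$, the element $T_x$ is a monomial above $x$.

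\section{The trace and the rationality of the parameters}\label{s:tr}

The parameters depend only on the identity component, so from now on $G$ is connected.

Write $\Pi_P$ as a direct summand of some $C_c^\infty(K\backslash\tG)^n$. Then $h\in H$ is a matrix of functions $h_{ik}$ on $\tG$, and $\Tr(h)=\sum_ih_{ii}(1)$ is a trace on $H$. Let $\tr$ be the standard trace of $H$, which is the coefficient of $T_1$. Let $d(\sigma_1)$ be the formal degree of $\sigma_1$. Put
\[
j=\prod_{\alpha\in\Sigma(P)}j_\alpha,\qquad j_\alpha(\infty)=\kappa_\alpha a_\alpha a'_\alpha,\qquad j(\infty)=\prod_{\alpha\in\Sigma(P)}j_\alpha(\infty).
\]

\begin{prop}\label{trace}
We have $\Tr=C\cdot\tr$ with $C=d(\sigma_1)/j(\infty)$.
\end{prop}

\begin{proof}
We first show that $\Tr(T_x)=0$ for almost all $x$. By definition $\Tr(h)=\sum_iL_i(hf_i)$, where $f_i\in\Pi_P$ and the $L_i$ are smooth linear forms whose coefficients $g\mapsto L_i(gf)$ have compact support.

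Let $L$ be such a form and $f\in\Pi_P$. We claim that $L(\lambda(a)f)=0$ for all $P$-dominant $a\in\widetilde A_M^\dagger$ outside a compact set. Writing $f$ as a sum of translates, we may assume that $L$ and $f$ are fixed by a small group $K$ with an Iwahori decomposition, and that $f$ is supported on $\tM^1UK$. The $K$-average of the translate $a^{-1}f$ is then a non-zero multiple of $\lambda(a)f$. The claim follows.

The dominant cone of $\Sigma_\cO^+$ is the union of the dominant cones of the $P'$ that define $\Sigma_\cO^+$, and $\Pi_{P'}\simeq\Pi_P$ for these. So for each $h\in H$ we have $\Tr(T_ah)=0$ for almost all dominant $a$ in the image of $A_M^\dagger$ in $\Lambda$.

Every $x\in\cW$ is a product $uav$ in which the lengths add, $a$ is such a dominant element, $u\in W_0$, and $v$ lies in a fixed finite set. To see this, move the alcove of $x$ into the positive chamber by $u^{-1}$, and translate it back towards $x_0$ inside that chamber. As $\Tr(T_uT_aT_v)=\Tr(T_aT_vT_u)$, we obtain $\Tr(T_x)=0$ for almost all $x$.

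Hence $\Tr(h)=\tr(zh)$ for some $z\in H$. As both maps are traces and $\tr$ is non-degenerate, $z$ is central. By Lemma \ref{lead}, and because $W(M)$ acts faithfully on $a_M$, we get $z\in Z$.

To compute $z$, choose a non-zero $W(M,\cO)$-invariant $\Delta\in Z$ with $\Delta/j\in Z$. We may assume that $\Delta$ kills all tempered representations of the component other than those induced from unitary points of $\cO$. Let $b\in Z$, and let $\CT$ denote the coefficient of $1$ in $Z$.

We use the Plancherel formula for covers \cite[\S2]{Li}. With our measures, the density of the most continuous series is $|W(M,\cO)|^{-1}j^{-1}$ times the Plancherel measure of $\tM$. The $A$-module $\Hom_{\tG}(\Pi_P,i_{\widetilde P}^{\tG}\sigma')$ has the composition factors $\Hom_{\tM}(\Pi_M,w\sigma')$, $w\in W(M,\cO)$. Hence
\[
\Tr(\Delta b)=d(\sigma_1)\CT(\Delta b/j).
\]

On the other hand, Opdam \cite{Op} showed that the generating series of $\tr$ on the Bernstein lattice is the expansion of $\prod_{\alpha>0}a_\alpha a'_\alpha/(c_\alpha c_{-\alpha})$. This gives
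\[
\tr(\Delta b)=j(\infty)\CT(\Delta b/j).
\]
Thus $\CT((z-C)\Delta b/j)=0$ for all $b$, and $z=C$.
\end{proof}

Next we need $\ell$-adic estimates, in the spirit of \cite{Dat}. Fix a prime $\ell\ne p$ and extend $|\cdot|_\ell$ to $\CC$. For a smooth linear form $v^\vee\ne0$ on $E_1$, put
\[
\|v\|=\max_{m\in\tM^1}|\langle\sigma_1(m)v,v^\vee\rangle|_\ell .
\]
This is an invariant ultrametric norm, because the coefficients of $\sigma_1$ have compact support. Integration of locally constant, compactly supported functions over $\tM^1$ or $U_\alpha$ does not increase the supremum norm.

Choose $v$ with $|\langle v,v^\vee\rangle|_\ell=\|v\|\neq0$. Schur's relation
\[
\int_{\tM^1}\langle\sigma_1(m)v,v^\vee\rangle\,\sigma_1(m^{-1})v\,dm=d(\sigma_1)^{-1}\langle v,v^\vee\rangle v
\]
then gives $|d(\sigma_1)^{-1}|_\ell\le1$.

Let $\alpha\in\Sigma_\cO$. The kernel of $\xi_1$ defines an extension of $\sigma_1$ to the preimage of $\cW_\alpha$ in $\tG$. In this extension an element $a\in\widetilde A_M^\dagger\cap\tM_\alpha^1$ acts by a scalar. If $n$ represents a reflection, then $nan^{-1}$ acts by the same scalar, and $a\cdot nan^{-1}$ lies in a compact central subgroup of $\tM$. So the scalar is a root of unity.

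These elements generate, with $\tM^1$, a subgroup of finite index. Taking a maximum over finitely many translates, we may therefore assume that $\|\cdot\|$ is invariant under the extension. Then $Y$ and the $\lambda(\hat t)$ are isometries for the supremum norm.

For $f\in\Pi_\pm$ define the function
\[
(\cR_\pm f)(g)=\int_{U_{\mp\alpha}}f(ug)\,du .
\]
The integrand has compact support, and $\cR_\pm f$ is the Laurent expansion of $J_{\mp|\pm}f$ in its domain of convergence. Put $b=Y-Y^{-1}$. Since $bJ_{\mp|\pm}$ is regular,
\begin{equation}\label{radon}
\cR_+(b^2f)\in\Pi_-,\qquad \cR_-\cR_+(b^2f)=b^2j_\alpha f,\qquad b^2j_\alpha=j_\alpha(\infty)Y^2+\text{lower terms}.
\end{equation}

Call $f\in\Pi_+$ \emph{basic} if it is non-zero, fixed by a small $K$ with an Iwahori decomposition, and supported on $\tM^1U_\alpha K$. The restrictions of $f$ and $\cR_+f$ to $\tM\cap\tM_\alpha^1$ are then supported on $\tM^1$, where they have the constant norm $\|f\|$. Evaluating \eqref{radon} at a point $m_2$ representing $Y^2$ gives $|j_\alpha(\infty)|_\ell\le1$. For $\alpha\notin\Sigma_\cO$ the same bound follows from $\cR_-\cR_+=j_\alpha$. Altogether,
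\begin{equation}\label{Cint}
|C^{-1}|_\ell\le1\qquad\text{for all }\ell\neq p.
\end{equation}

Let $\mathrm{ord}(\tG)$ be the least common multiple of the prime-to-$p$ parts of the pro-orders of the compact open subgroups of $\tG$.

\begin{cor}\label{div}
The $q_s$ are rational. If $J\subset S$ generates a finite group $W_J$ with Poincar\'e polynomial $W_J(\mathbf q)=\sum_{w\in W_J}q_w$, then
\[
\mathrm{ord}(\tG)/W_J(\mathbf q)\in\ZZ[1/p].
\]
\end{cor}

\begin{proof}
By Bartels and L\"uck \cite[Theorem 1.1]{BL}, whose theorem includes covers, the Grothendieck group of finitely generated projective representations of $\tG$ is generated by the $\ind_K^{\tG}\tau$ with $K$ compact open. The trace of the identity of such a representation is $\dim\tau/\vol(K)$. So $\mathrm{ord}(\tG)\Tr(e)\in\ZZ[1/p]$ for every idempotent $e\in H$.

For $e=W_J(\mathbf q)^{-1}\sum_{w\in W_J}T_w$ we have $\Tr(e)=C/W_J(\mathbf q)$. The case $J=\emptyset$ shows that $C$ is rational, so $C^{-1}\in\ZZ[1/p]$ by \eqref{Cint}. The case $J=\{s\}$ shows that $q_s$ is rational. The last assertion follows on multiplying by $C^{-1}$.
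\end{proof}

This completes the proof of Theorem \ref{A}.

\section{A congruence for the parameters}\label{s:cong}

The argument of this section is an instance of Smith theory; compare \cite{TV}. Let $\mu_{q-1}\subset F^\times$ be the group of roots of unity of order prime to $p$.

\begin{prop}\label{cong}
Let $\alpha\in\Sigma_\cO$. Let $\gamma$ be a cocharacter of $A_M$ whose weights on $U_\alpha$ lie in $\{1,2\}$. Suppose that the preimage of $\gamma(\mu_{q-1})$ commutes with $\tM^1$. If $t\in\cW_\alpha$ is a reflection with $q_t\in p^\ZZ$, then $q_t\in q^\ZZ$.
\end{prop}

\begin{proof}
Put $e=(q-1)/\gcd(2,q-1)$. Let $\ell$ be a prime dividing $e$ and $D$ the Sylow $\ell$-subgroup of $\mu_{q-1}$. It acts on $U_{\pm\alpha}$ through $\gamma$.

Let $\phi:U_{\pm\alpha}\to E_1$ be a locally constant, compactly supported eigenfunction for $D$. We claim that for every small $D$-stable open subgroup $U'$,
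\begin{equation}\label{smith}
\Big\|\int\phi-\vol(U')\phi(1)\Big\|\le|e|_\ell\,\|\phi\| .
\end{equation}
If the eigencharacter is non-trivial, both terms on the left vanish. Otherwise, sum over the $D$-orbits of cosets of $U'$. An element $z\ne\pm1$ of $D$ that stabilizes a coset has a fixed point in it, since $U'$ is pro-$p$. But $1$ is its only fixed point. So every orbit other than $\{U'\}$ has size divisible by the $\ell$-part of $e$. This proves \eqref{smith}.

Take a basic $f$ whose group $K$ is normalized by $\gamma(D)$. The preimage of $\gamma(D)$ acts on $E_1$ by scalars, so $f$ is an eigenvector for it under both left and right translation. The same then holds for $f'=\cR_+(b^2f)$ and for $f'=\lambda(s)f$, where $s\in\cW_\alpha$ is principal. So \eqref{smith} applies to $\phi(u)=f'(um)$ on $U_\alpha$, for every $m\in\tM\cap\tM_\alpha^1$.

First take $f'=\cR_+(b^2f)$ and $m=m_2$. Then $\|\phi(1)\|=\|f\|\ge\|\phi\|$, while $\|\int\phi\|=|j_\alpha(\infty)|_\ell\|f\|$ by \eqref{radon}. As $|e|_\ell<1$, we get
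\begin{equation}\label{unit}
|\kappa_\alpha a_\alpha a'_\alpha|_\ell=1.
\end{equation}

Next take $f'=\lambda(s)f$. It vanishes on $\tM\cap\tM^1_\alpha$, so $\|(\cR_-f')(m)\|\le|e|_\ell\|f\|$ for all $m$. By the proof of Lemma \ref{regular}, $J_{+|-}f'$ differs from $\kappa_\alpha^{1/2}c_\alpha f$ by an element of $\Pi_+$. Moreover
\[
c_\alpha=1+\frac{(a'_\alpha-a_\alpha)Y+1-a_\alpha a'_\alpha}{Y^2-1}.
\]
The distant coefficients of either Laurent expansion of $c_\alpha$ are therefore, up to sign, alternately $a_\alpha a'_\alpha-1$ and $a_\alpha-a'_\alpha$. Both numbers, multiplied by $\kappa_\alpha^{1/2}$, have absolute value at most $|e|_\ell$. With \eqref{unit} this says that
\[
|q_t^{1/2}-q_t^{-1/2}|_\ell\le|e|_\ell
\]
for both kinds of reflections $t$.

So if $q_t\in p^\ZZ$, then $q_t\equiv1\bmod e$. Write $q_t=q^np^k$ with $1\le p^k<q$. Then $e$ divides $p^k-1$, and $p^k-1\le q/p-1<e$. Hence $k=0$.
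\end{proof}

\section{The case of the general linear groups}\label{s:gl}

Let $\tG_r$ be the $n$-fold Kazhdan--Patterson cover of $\GL_r(F)$ with twisting parameter $0$ \cite{KP,KLZ}, where $F$ contains $n$ distinct $n$-th roots of unity. We consider representations in which the kernel acts by a fixed faithful character. These covers are compatible with the inclusions $\GL_r\subset\GL_{r+1}$. With a suitable normalization of the Hilbert symbol, the commutators are
\begin{equation}\label{comm}
[g,g']=(\det g,\det g')_n,\qquad[z\cdot1_r,g]=(z,\det g)_n^{r-1}.
\end{equation}
In the first formula $g$ and $g'$ lie in different diagonal blocks. In the second, $g\in\GL_r(F)$ and $z\in F^\times$.

By Moore \cite{Moo}, the cover of maximal degree restricts to the universal topological central extension of $\SL_r(F)$ for $r\geq2$. By Lemma \ref{res}, the $\tG_r$ thus account for all covers of $\SL_r(F)$.

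Fix $d$, and let $M_N=\GL_d(F)^N\subset\GL_{Nd}(F)$. Let $\tG_d^\flat$ be the subgroup of $\tG_d$ where the determinant is an $n$-th power. Its $N$ copies commute and generate a subgroup $\tM_N^\flat$ of finite index in $\tM_N$. They are identified with each other by block permutation matrices, and by \eqref{comm} the identification is unambiguous.

Let $\rho$ be an irreducible unitary supercuspidal representation of $\tG_d^\flat$. Let $\sigma_N$ be an irreducible representation of $\tM_N$ containing $\rho^{\otimes N}$. The following lemma underlies the metaplectic tensor product of \cite{KLZ}.

\begin{lemma}\label{twist}
The representation $\sigma_N$ is unique up to a twist by a character of the determinant of $\GL_{Nd}(F)$. It is fixed by the even permutations of the blocks. All functions $x\mapsto j_\alpha(\sigma_N\otimes\chi_{x\alpha})$ are equal to that of $\sigma_2$.
\end{lemma}

\begin{proof}
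Two choices differ by a character $\prod_i(z_i,\det g_i)_n^{-1}$. By \eqref{comm}, conjugation by the scalar $z_i$ in the $i$-th block twists by $(z_i,\det g)_n^d\,(z_i,\det g_i)_n^{-1}$. This gives the first assertion.

The symmetric group therefore acts on the twists of $\sigma_N$ through an abelian quotient, which gives the second. For the third, restrict to two blocks and use the first assertion for $N=2$.
\end{proof}

Every supercuspidal representation of a maximal Levi subgroup with non-constant $j$ is an unramified twist of some $\sigma_2$. Indeed, by Proposition \ref{one} the two blocks have the same size, and a unitary twist is fixed by their exchange. If this twist contains $\rho\otimes\rho'$, then $\rho'$ is conjugate to $\rho$, so it also contains $\rho\otimes\rho$.

Whittaker spaces of irreducible representations are finite-dimensional \cite[Theorem I.5.2]{KP}. By the geometric lemma they are unchanged by parabolic induction \cite{Ba}. Restricting to $\tM_N^\flat$ shows that the Whittaker space of $\sigma_N$ has dimension at most $C_1^N$, with $C_1$ independent of $N$.

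\begin{lemma}\label{BZ}
Let $\pi$ be an irreducible representation of $\tG_{Nd}$ with cuspidal support $\sigma'\otimes\prod_i|\det g_i|^{e_i}$, where $\sigma'$ is a unitary representation of $\tM_N$ and the $e_i$ are real. If $\pi$ has no Whittaker functional, then $e_i-e_k=1$ for some $i$ and $k$.
\end{lemma}

\begin{proof}
This is the argument of Bernstein and Zelevinsky \cite[\S\S3.5--3.8]{BZ}. Their theory of the mirabolic subgroup uses only its action on the characters of its unipotent radical, so it applies to the cover.

Let $\pi^{(l)}$ be the highest derivative, so that $l<Nd$. The bottom piece of the mirabolic filtration of $\pi$ is built from $\pi^{(l)}$, and it pairs non-trivially with $\pi^\vee$. Pieces of different orders do not pair. This gives a non-zero invariant pairing between $|\det|\,\pi^{(l)}$ and $(\pi^\vee)^{(l)}$.

Derivatives are twisted coinvariants of Jacquet modules. So both representations have finite length, and their cuspidal exponents are among the $e_k+1$ and the $-e_i$ respectively. Comparing the exponents gives the lemma.
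\end{proof}

\begin{prop}\label{GL}
The function $j$ of $\sigma_2$ is not constant. All reflections of $\Wa$ for $\sigma_2$ have the same parameter $Q$, and $Q\in q^\ZZ$.
\end{prop}

The first assertion is due to Kaplan, Lapid and Zou \cite{KLZ}, with a different proof. For tame covers the parameter is computed in \cite{Zou}.

\begin{proof}
Suppose that $j$ is constant. Then $\Wa=1$ for $\sigma_N$, and $H$ is a twisted group algebra of $\cW$. By Lemma \ref{twist} and Mackey's formula, the unitary representation induced from $\sigma_N$ has a commuting algebra of dimension at least $N!/2$. Its length is thus at least $\sqrt{N!/2}$, which exceeds $C_1^N$ for large $N$. So some constituent has no Whittaker functional. This contradicts Lemma \ref{BZ}, since all $e_i$ are $0$.

For $N\ge3$ the group $\Wa$ is therefore of type $\widetilde A_{N-1}$, and it has a single parameter $Q$. Identify $M_N/M_N^1$ with $\ZZ^N$. Then $\La$ is $h$ times the root lattice, for some integer $h\geq1$. Both $Q$ and $h$ can be read from the function $j$ of $\sigma_2$, so they do not depend on $N$.

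Let $\varpi$ be a uniformizer, and let $\Lambda_Z\subset\Lambda$ be generated by the central element $\varpi^n$. The algebra $H$ is free of finite rank over
\[
H^0=\cH(\Wa,Q)\otimes\CC[\Lambda_Z].
\]
Let $\mathcal Q$ be the space of Whittaker coinvariants of $\Pi_P$. The representation attached to an $H$-module $V$ has Whittaker coinvariants $V\otimes_H\mathcal Q$. This functor is exact, so $\mathcal Q$ is flat.

As an $A$-module, $\mathcal Q$ is the space of Whittaker coinvariants of $\Pi_M$, which is free of rank at most $C_1^N$. So $\mathcal Q$ is finitely generated and projective over $H^0$. Its rank over $\CC[\La\oplus\Lambda_Z]$ is at most $C_2^N$, because this lattice has index $h^{N-1}Nnd$ in $\ZZ^N$.

Let $\cH_N\supset\cH(\Wa,Q)$ be the affine Hecke algebra of $\GL_N$ with parameter $Q$. For a finite-dimensional $\cH_N$-module $V$, let $\Lambda_Z$ act on $V$ by a fixed character, and put
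\[
w(V)=\dim V\otimes_{H^0}\mathcal Q .
\]
This is the trace of an idempotent matrix. So it is additive in $V$ and constant in continuous families.

The Grothendieck group of $\cH_N$ is spanned by the modules induced from twists of Steinberg modules \cite{Ze,Ro}. These form one connected family for each partition of $N$. The restrictions of these families to the finite Hecke algebra are linearly independent. Hence $w(V)$ depends only on the restriction of $V$ to the finite Hecke algebra.

Each simple module $L$ of the finite Hecke algebra extends to $\cH_N$ through the Jucys--Murphy elements, and the $\theta_\alpha$ then have eigenvalues in $Q^\ZZ$. A principal series module restricts to the regular representation, and its value of $w$ is the rank of $\mathcal Q$. Thus
\[
\sum_L\dim L\cdot w(L)\le C_2^N,\qquad\text{whereas}\qquad\sum_L\dim L\ge\sqrt{N!}\,.
\]
So $w(L)=0$ for some $L$ once $N$ is large.

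A simple quotient of $L\otimes_{H^0}H$ then gives an irreducible representation $\pi$ with no Whittaker functional. At its cuspidal support all $\theta_\alpha$ take values in $Q^\ZZ$, so all $q^{h(e_i-e_k)}$ lie in $Q^\ZZ$. By Lemma \ref{BZ}, $q^h=Q^m$ for an integer $m\ge1$. Since $Q$ is rational, $Q\in p^\ZZ$.

Finally apply Proposition \ref{cong} to $\sigma_2$, with $\gamma(z)=\mathrm{diag}(z\cdot1_d,1_d)$. Its hypothesis holds by \eqref{comm}, because the Hilbert symbol of $z\in\mu_{q-1}$ with a unit is trivial.
\end{proof}

The proof also shows that the zeros of $x\mapsto j(\sigma_2\otimes(|\det|^x\otimes1))$ have real part $\pm1/m$.

\section{The case of the other classical groups}\label{s:cl}

\begin{lemma}\label{arith}
Let $Q=p^e>1$ and let $r=r_1/r_2$ with $r_1,r_2$ positive integers. Put $x_i=r_2+r_1Q^i$. Suppose that there are positive integers $B$ and $C$ such that, for every $N$,
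\[
x_0\cdots x_{N-1}\quad\text{divides}\quad B^N\prod_{k\le CN}(p^k-1)\quad\text{in }\ZZ[1/p].
\]
Then $r\in p^\ZZ$.
\end{lemma}

\begin{proof}
Suppose not. Call a prime power $m=\ell^\nu$ \emph{admissible} if it is prime to $pr_1r_2B$ and divides some $x_i$. Write $o(m)$ for the order of $p$ modulo $m$. For admissible $m$, the class of $r^2$ is a power of $p$ modulo $m$.

If moreover $o(m)\le T$, the pigeonhole principle shows that $m$ divides the numerator of $r^{2k}p^n-1$ for some $(k,n)\ne(0,0)$ with $|k|,|n|\le\sqrt T$. These $O(T)$ numerators are non-zero, and their logarithms are $O(\sqrt T)$. Summing over admissible $m=\ell^\nu$ and then using partial summation, we get
\begin{equation}\label{sum}
\sum_{o(m)\le T}\log\ell=O(T^{3/2}),\qquad\sum_{o(m)\le CN}\frac{\log\ell}{o(m)}=O(\sqrt N).
\end{equation}

Let $\ell$ be prime to $pr_1r_2B$, and put $y_\ell=v_\ell(x_0\cdots x_{N-1})$. We claim that
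\[
y_\ell\le(C+e)N\sum_m\frac1{o(m)},
\]
where $m$ runs over the admissible powers of $\ell$ with $o(m)\le CN$.

Suppose first that some power of $\ell$ with $o>CN$ is admissible. Then so are all smaller powers, and the hypothesis gives $y_\ell\le\sum_m\lfloor CN/o(m)\rfloor$. Otherwise only the $m$ in the sum divide any $x_i$. Each of them divides at most $1+eN/o(m)$ of $x_0,\dots,x_{N-1}$. The claim follows in both cases.

The finitely many other primes have $y_\ell=O(N)$. This follows from the hypothesis for $\ell\ne p$, and from the boundedness of $v_p(x_i)$ for $\ell=p$. By \eqref{sum}, $\log(x_0\cdots x_{N-1})=O(N^{3/2})$. But this logarithm is at least $\binom N2\log Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{res}, and after replacing $F$ by a finite extension, we may assume that $G=G_1$ is simply connected and absolutely almost simple, and that $M=M_1$ is maximal. The case of $\SL_n$ is Proposition \ref{GL}.

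Otherwise $G_1$ is the symplectic, spin or special unitary group of a space
\[
X_1\oplus V_0\oplus X_1^*
\]
over $E$, and $M_1$ is the stabilizer of the dual isotropic subspaces $X_1$ and $X_1^*$. Here $E=F$ except in the unitary case. The orthogonal groups in dimension at most $4$ and the groups in dimension $2$ fall under $\SL_n$, so we exclude them.

\emph{Step 1: a tower of covers.} Add hyperbolic summands $X_i\oplus X_i^*$ for $2\le i\le N$, each $X_i$ being a copy of $X_1$. This gives simply connected groups $G_N$, and the inclusions $G_1\subset G_N$ have Dynkin index $1$.

Deligne \cite{De} attaches to each $G_N$ a central extension $\tG_N$ by the group $\mu(F)$ of roots of unity of $F$. It is compatible with such inclusions, and it is the universal topological central extension by Prasad \cite{Pr}. By Lemma \ref{res} we may assume $\tG=\tG_1$.

Let $M_N\subset G_N$ be the stabilizer of all $X_i$ and $X_i^*$. Its simple roots are $\alpha_1=\alpha,\alpha_2,\dots,\alpha_N$. The corresponding simple factors are $G^{(1)}=G_1$ and $G^{(i)}=\SL(X_{i-1}\oplus X_i)$ for $i\ge2$. Put $L_i=M_N\cap G^{(i)}$.

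\emph{Step 2: a supercuspidal representation of $\tM_N$.} The derived group of $M_N$ is $G_0\times\prod_i\SL(X_i)$, with $G_0$ attached to $V_0$. The preimages of these factors commute, since each $\SL(X_i)$ is perfect or trivial.

Let $\tau_0\otimes\rho_0$ be a component of $\sigma$ on the derived group of $M_1$, and put $\sigma^{(1)}=\sigma$. Apply Proposition \ref{GL} over $E$ to a representation $\rho$ containing $\rho_0$. It gives, for each $i\ge2$, a representation $\sigma^{(i)}$ of $\widetilde L_i$ that contains $\rho_0\otimes\rho_0$ and has a parameter $Q\in q^\ZZ$, $Q>1$. This $Q$ does not depend on $i$ or $N$.

Take an irreducible representation of $\tM_N$ containing $\tau_0\otimes\rho_0^{\otimes N}$. By Clifford theory, its restriction to each $\widetilde L_i$ contains a twist of $\sigma^{(i)}$ by a character of $L_i/L_{i,\mathrm{der}}$.

As $G_N$ is simply connected, the cocharacter lattice of the torus $M_N/M_{N,\mathrm{der}}$ has as a basis the absolute simple coroots outside $M_N$. So this torus is the direct product of the tori $L_i/L_{i,\mathrm{der}}$, and we can remove all the twists at once. We obtain a supercuspidal representation $\sigma_N$ of $\tM_N$ that contains $\sigma^{(i)}$ for every $i$.

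\emph{Step 3: $q_s$ is a power of $p$.} By Lemma \ref{res}, the group $\Wa$ of $\sigma_N$ contains a reflection with parameter $q_s$ in the direction $\alpha_1$. It also contains reflections with parameter $Q$ in the directions $\alpha_2,\dots,\alpha_N$.

The walls of these $N$ reflections meet in a point. Its stabilizer is a Weyl group of type $B_N$, conjugate to some $W_J$, with
\[
W_J(\mathbf q)=\prod_{i=0}^{N-1}(1+Q+\dots+Q^i)(1+q_sQ^i).
\]

The group $\tG_N$ maps to $\GL_R(F)$, with $R=O(N)$ and with a kernel of order dividing $2|\mu(F)|$. So $\mathrm{ord}(\tG_N)$ divides $2|\mu(F)|\prod_{k\le R}(q^k-1)$. By Corollary \ref{div}, the rational number $r=q_s$ satisfies the hypothesis of Lemma \ref{arith}. Hence $q_s\in p^\ZZ$.

\emph{Step 4: $q_s$ is a power of $q$.} Take $N=2$. Let $\gamma(z)\in\SL(X_1\oplus X_2)$ act by $z$ on $X_1$ and by $z^{-1}$ on $X_2$. This is a cocharacter of $A_{M_2}$ whose weights on $U_{\alpha_1}$ lie in $\{1,2\}$.

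An element $m\in M_2^1$ acts on $\SL(X_1\oplus X_2)$ as conjugation by some $(g_1,g_2)\in\GL(X_1)\times\GL(X_2)$ with unit determinants. This automorphism has a unique lift to the universal central extension. So the commutator of $m$ and $\gamma(z)$ can be computed in the Kazhdan--Patterson cover of maximal degree over $E$.

By \eqref{comm}, the commutator is a product of powers of the symbols $(z,\det g_i)$. These are trivial for $z\in\mu_{q-1}$. Proposition \ref{cong} now gives $q_s\in q^\ZZ$.
\end{proof}

\section{Some remarks on the scope of the results}\label{s:rem}

We first show that \cite[Theorem 9.10]{HW} does not extend as stated to non-decomposed Levi subgroups. Let $p$ be odd, and let $\mathrm{sgn}$ be the quadratic character of the units of $F$. The cocycle
\[
(\varpi^au,\varpi^bv)\mapsto\mathrm{sgn}(v)^a
\]
defines a double cover of $F^\times$. Let $\tG$ be its pull-back to $\GL_2(F)$ by the determinant.

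Take for $M$ the diagonal torus, and for $\sigma_1$ the genuine character given by $\mathrm{diag}(u_1,u_2)\mapsto\mathrm{sgn}(u_2)$. Conjugation by $g$ twists it by $(\mathrm{sgn}\circ\det)^{v(\det g)}$. So $\cW\subset\ZZ^2\rtimes S_2$ consists of the translations $(a,b)$ with $a+b$ even and the elements $(a,b)w$ with $a+b$ odd, where $w$ is the transposition.

This is the fundamental group of the Klein bottle. It has no torsion, so $\Wa=1$, and $H=\CC[\cW]_\eta$ is a non-commutative ring without zero divisors. In contrast, an algebra of the form given in \cite{HW} has a non-trivial idempotent unless its root system is empty and its $R$-group is trivial, and in that case it is commutative. A Klein bottle also occurs for a linear group in \cite{AP}.

Two questions are left open. First, Theorem \ref{B} does not cover simple factors of exceptional type, triality forms, or in general classical groups over non-commutative division algebras. For these we prove only Corollary \ref{div}. The exceptional groups lie in no tower of the kind used above.

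Second, in a component of type $\widetilde B_N$ or $\widetilde C_N$ one expects the parameters at the ends of the diagram to be powers of $Q^{1/2}$, where $Q$ is the parameter of the remaining nodes. We prove only that they are powers of $q$. A statement of this finer kind would be needed to extend to all covers the comparison with unipotent representations in \cite[\S12]{HW}.

\end{document}
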